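# Optimal Toffoli–qubit trade-off for preparing block-sparse matrix product states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matrix product states (MPS) are a common choice of initial state for fault-tolerant quantum algorithms, and abelian symmetries make their tensors block-sparse. For bond dimension $\chi$ and blocks of size at most $s$, the method of Rupprecht and Wölk has a Toffoli cost of order $s\sqrt\chi$ per site, while optimal dense unitary synthesis gives order $\chi$. We reduce the cost to order $\sqrt{s\chi}$ and determine its dependence on the number of qubits. Apart from relabelling costs, an $n$-site MPS with $P$ free parameters can be prepared to error $\epsilon$ with $O(w)$ ancilla qubits and $O(P\log(n/\epsilon)/w)$ Toffoli gates, for $w$ up to roughly $\sqrt{P/n}$. For inverse-polynomial $\epsilon$, we prove a matching lower bound for each block structure. Along the way, we implement any unitary of dimension $N$ to fixed accuracy with $O(w)$ qubits and $O(N^2/w)$ T gates for all $\log N\le w\le N$, which answers a question of Berry, Rawat, Simon and Low. All results are asymptotic.

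## I. Introduction

Quantum phase estimation needs an initial state that overlaps well with the ground state of interest. For strongly correlated systems, a standard choice is an MPS found with the density matrix renormalization group. Loading this state can cost as much as the phase estimation itself [1–3].

An MPS on $n$ sites of dimension $D\ge2$ is a state

$$
|\Phi\rangle=\sum_{\sigma_1,\dots,\sigma_n}M_1^{\sigma_1}\cdots M_n^{\sigma_n}|\sigma_1,\dots,\sigma_n\rangle ,
$$

where $M_i^\sigma$ has shape $\chi_{i-1}\times\chi_i$ and $\chi_0=\chi_n=1$. We write $\chi=\max_i\chi_i$. In right-canonical form, the maps

$$
A_i|u\rangle=\sum_{\sigma,v}(M_i^\sigma)_{uv}|\sigma,v\rangle
$$

are isometries. Applying $A_1,\dots,A_n$ in turn to a bond register prepares $|\Phi\rangle$ [4].

Under an abelian symmetry, each local basis state carries a charge $c(\sigma)$, and bond $i$ splits into sectors $q$ of dimensions $\chi_{i,q}$. We call this list of dimensions the *block structure*. The matrix $M_i^\sigma$ connects sector $q$ only to sector $q+c(\sigma)$. Up to the order of its rows, $A_i$ is therefore a direct sum of blocks, one for each sector $q$ of bond $i-1$, with

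$$
k=\chi_{i-1,q}\ \text{ columns},\qquad l=\sum_\sigma\chi_{i,q+c(\sigma)}\ge k\ \text{ rows}.
$$

A change of basis within a sector leaves the state unchanged, so a block matters only through its column space. The number of free complex parameters is thus (cf. [5])

$$
P=\sum_{i=1}^nP_i,\qquad P_i=\sum_{\text{blocks of }A_i}k(l-k).
$$

A dense MPS is the special case of one sector per bond.

For fixed $D$ and $b$-bit rotation angles, the dense scheme of Berry et al. [3] costs $O(\chi^{3/2}\sqrt b)$ Toffoli gates per site. Its parameter count was optimized in [6]. Rupprecht and Wölk [1] complete the blocks to unitaries and synthesize them in parallel, at cost $O(s\sqrt{\chi b})$, where $s$ is the largest $l$. They ask whether the redundant entries of the completed blocks can be avoided. Extensions to spin-adapted MPS [7–9] make the blocks smaller, but still rely on layers of rotations or on column-by-column synthesis.

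Meanwhile, the T count for a dense unitary of dimension $N$ has fallen from $\tilde O(N^{3/2})$ [10] through the exponents $4/3$, $5/4$ and $8/7$ [11–13]. Berry, Rawat, Simon and Low [14] recently reached the optimal $O(N)$ at fixed accuracy, using $O(N)$ qubits. They ask whether $O(N^2/w)$ T gates suffice when only $O(w)$ qubits are available. Applied to $A_i$ as a whole or block by block, their theorem gives a cost of order $\chi$ per site.

This paper makes three contributions.

1. In Section II, we answer the question of [14] affirmatively and extend the trade-off to block-diagonal unitaries. The idea is to write the target as a product of two Haar-distributed unitaries. Their block Givens rotations are mostly small and can be rounded without bias to few bits.
2. In Section III, we reduce MPS preparation to block-diagonal unitaries with $O(P)$ entries in total. The resulting cost is governed by $P$ and is of order at most $\sqrt{s\chi}$ per site.
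3. We prove a lower bound for each block structure, which shows that the trade-off is optimal over a wide range of qubit numbers.

The upper bounds use the block encodings of [14] as a subroutine and inherit their very large constants. We report no numerical estimates.

Circuits may use Clifford gates, measurements, resets, classical randomness and feed-forward. Their *cost* is the largest number of Toffoli and T gates on any branch. These two gates simulate each other with constant overhead, given one catalytic T state [15], so our bounds apply to either count. A circuit prepares $|\Phi\rangle$ with error $\epsilon\le1/2$ if its output $\rho$ satisfies $\langle\Phi|\rho|\Phi\rangle\ge1-\epsilon^2$. Logarithms are to base 2, and $\|\cdot\|$ is the operator norm.

## II. Unitary synthesis via block Givens rotations

In this section, we synthesize a direct sum of $K$ unitaries of dimension $B$ on $O(w)$ qubits. Both $K$ and $B\geq2$ are powers of two.

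We say that a circuit *$\tau$-implements* $U$ if its channel has a Kraus operator $C$ with $\|C-U\|\le\tau$. For a controlled operation, we also require that $C$ preserves the control and is exactly the identity when the control is off. Three rules follow.

* Errors add under composition, since Kraus operators multiply and are contractions.
* For operations controlled on mutually orthogonal subspaces, the total error is the largest individual error.
* On any pure input $|\psi\rangle$, possibly entangled with a reference, the output has fidelity at least $|\langle\psi|U^\dagger C|\psi\rangle|^2\ge1-2\tau$ with $U|\psi\rangle$. The diamond-norm error is therefore at most $2\sqrt{2\tau}$.

Throughout the section, $\tau\le1/2$, $p_\tau=\log(1/\tau)$ and $\log(KB/\tau)=O(w)$. Blocks of dimension at most $w$ are handled by the following lemma, which we derive from [14] in Appendix A.

**Lemma 1.** *Let $B\le w$. The following operations, controlled on a qubit, can be $\tau$-implemented on $O(w)$ qubits.*

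*(a) Any direct sum of $K$ unitaries of dimension $B$, at cost $O(KB^2p_\tau/w+B\sqrt{Kp_\tau}+p_\tau)$.*

*(b) Any unitary $e^{iY}$ of dimension $B$ with $Y$ Hermitian and $\|Y\|\le\theta$, at cost $O\big(w\log(2+\theta^2/\tau)\big)$.*

Now let $B>w$, where we may assume $w\ge4$. We treat the $K$ blocks one after another, each controlled on its address. It then suffices to implement a single unitary $U$ at cost $O(B^2p_\tau/w)$.

Let $z$ be the power of two with $w/4<z\le w/2$. We view $U$ as an $L\times L$ array of $z\times z$ submatrices, with $L=B/z$. Eliminating these one at a time takes $O(L^2)$ unitaries of dimension $2z$, arranged in $O(L)$ layers. Each layer must be accurate to $O(\tau/L)$, so part (a) alone would lose a factor $\log L$. We avoid this by making most of the rotations small.

Draw $R$ from the Haar measure and write

$$
U=(UR)\,R^\dagger .
$$

Both factors are Haar distributed, so it is enough to bound the expected cost of a Haar-distributed unitary $W$.

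We reduce $W$ to block-diagonal form in stages $j=1,\dots,L-1$. In stage $j$, we go through $j'=j+1,\dots,L$ and apply a unitary $G_{jj'}$ to block rows $j$ and $j'$ that zeroes submatrix $(j',j)$.

To define $G_{jj'}$, consider the column space of the two stacked submatrices $(j,j)$ and $(j',j)$. It almost surely has dimension $z$. Its principal vectors relative to the coordinate subspace of block row $j$ span mutually orthogonal planes. We rotate each plane by its principal angle, which is the direct rotation of [16]. Thus $G_{jj'}=e^{iY}$, where $\|Y\|=\theta_{jj'}\le\pi/2$ is the largest principal angle.

The distribution of this angle can be found as in the Hurwitz parametrization of Haar unitaries [17]. The rotations of a stage depend only on the block column being eliminated. By right invariance of the Haar measure, the square matrix that remains after the stage is again Haar distributed.

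Let $V_1,V_2,\dots$ be the submatrices of its first block column at the start of stage $j$. Put $t=j'-j+1$ and $\Gamma=\sum_{u\le t}V_u^\dagger V_u$. The earlier rotations of the stage have collected $V_1,\dots,V_{t-1}$ in block row $j$ without changing their total Gram matrix. Hence

$$
\sin\theta_{jj'}=\|V_t\Gamma^{-1/2}\|.
$$

By left invariance, the stacked matrices $V_1\Gamma^{-1/2},\dots,V_t\Gamma^{-1/2}$ form a uniformly random $tz\times z$ isometry. For fixed unit vectors $\xi,\xi'\in\mathbb C^z$ and $0\le x\le1$, this gives

$$
\Pr\big[\,|\xi^\dagger V_t\Gamma^{-1/2}\xi'|^2>x\,\big]=(1-x)^{tz-1}\le e^{-xtz/2}.
$$

The unit sphere of $\mathbb C^z$ has a $1/4$-net of size at most $9^{2z}$, and an operator norm is at most twice the largest matrix element between net points [18]. Taking $x=(18+y)/t$ with $y\ge0$, a union bound yields

$$
\Pr\big[\sin^2\theta_{jj'}>4(18+y)/t\big]\le9^{4z}e^{-9z-yz/2}\le e^{-y/2}.
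$$

Therefore $\mathbb E\sin^2\theta_{jj'}\le80/t$, and

$$
\mathbb E\,\theta_{jj'}^2\le200/t. \tag{1}
$$

We place $G_{jj'}$ in layer $j+j'$. Rotations in one layer act on disjoint block rows, and rotations that share a block row keep their order. Together with the final block-diagonal unitary, this writes $W$ as a product of at most $2L$ layers.

We implement every gate in these layers by Lemma 1(b) with error $\tau/(4L)$. The two Haar factors then have total error at most $\tau$. An affine change of the address bits, which is a Clifford operation, makes $j$ and $j'$ differ in a single bit. The control flag of a gate therefore costs only $O(\log(KL))=O(w)$.

By (1) and Jensen's inequality, the expected cost of $G_{jj'}$ is

$$
O\Big(w\log\Big(2+\frac{800L}{t\tau}\Big)\Big)=O\Big(w\Big(p_\tau+\log\frac Lt\Big)\Big).
$$

Since $\sum_{t\le L}\log(L/t)\le L\log e$, all rotations together have expected cost $O(wL^2p_\tau)$. The $L$ final diagonal blocks cost $O(wL\log(L/\tau))$, which is no larger. We fix an $R$ for which the combined cost of both factors is at most its mean. As $wL^2=O(B^2/w)$, we have proved the following.

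**Theorem 1.** *If $\log(KB/\tau)=O(w)$, any direct sum of $K$ unitaries of dimension $B$, controlled on a qubit, can be $\tau$-implemented on $O(w)$ qubits at cost*

$$
O\Big(\frac{KB^2p_\tau}{w}+B\sqrt{Kp_\tau}+p_\tau\Big). \tag{2}
$$

In particular, take $K=1$ and $\tau=\epsilon^2/8$. Any unitary of dimension $N$ can then be implemented to diamond-norm error $\epsilon$ with $O(w)$ qubits and $O(N^2\log(1/\epsilon)/w)$ T gates whenever

$$
\log(N/\epsilon)\le w\le N\sqrt{\log(1/\epsilon)} .
$$

This matches the lower bound $\Omega(N^2\log(1/\epsilon))$ on the product of width and T count in [14, Eq. (8)]. For fixed $\epsilon$, it is the trade-off asked for there.

## III. Preparation of block-sparse MPS

In this section, we reduce each isometry $A_i$ to applications of Theorem 1. We write

$$
p=\log(n/\epsilon),\qquad\lambda=\lceil\log(D\chi)\rceil,
$$

and assume $w\ge p+\lambda$.

The first step removes the redundant parameters by means of block reflectors [19]. Consider an $l\times k$ block with column space $\mathcal S$, and let $\mathcal E$ be the span of the first $k$ coordinates. Choose principal bases $(e_j)$ of $\mathcal E$ and $(f_j)$ of $\mathcal S$, so that $\langle e_j|f_{j'}\rangle=\delta_{jj'}\cos\vartheta_j\ge0$. Since $\dim(\mathcal E\cap\mathcal S)\ge2k-l$, at most

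$$
r=\min(k,l-k)
$$

of the mutually orthogonal vectors $e_j-f_j$ are nonzero. Let $\Pi$ be the projector onto their span. Then $I-2\Pi$ maps each $e_j$ to $f_j$, so the block equals

$$
(I-2\Pi)\,J\,X .
$$

Here $J$ is the inclusion of the first $k$ coordinates and $X$ is a $k\times k$ unitary.

As in [3, 6], we absorb $X$ into the preceding site, which preserves the block structure. Sweeping from site $n$ to site 1 leaves only the reflections, the inclusions and a global phase. The gain is that

$$
\operatorname{rank}\Pi\le r,\qquad rl\le2k(l-k). \tag{3}
$$

Next, we arrange the rows of $A_i$ so that blocks of similar rank can be processed together. For $r\ge1$, round $r$ and $l$ up to powers of two $\hat r=2^a$ and $\hat l$. Since $r\le l/2$, we have $\hat r\le\hat l/2$. We call $a\in\{0,\dots,\lambda-1\}$ the *class* of the block and write $P_{i,a}$ for the contribution of class $a$ to $P_i$. By (3), the total padded height $H_a$ of a class satisfies

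$$
2^aH_a\le8P_{i,a}. \tag{4}
$$

Blocks with $r=0$ need no reflection and form one extra class.

Within a class, we place the padded blocks consecutively in order of decreasing height. Each block then starts at a multiple of its height. We round the class lengths up to powers of two and arrange the classes in the same way. The layout has at most $4D\chi$ positions, so it fits into the bond register, the fresh site register and two spare qubits.

As in [1], two permutations connect the layout to the physical labels. The first sends each incoming bond state to the position prescribed by $J$. The second sends the position of each row to its label $(\sigma,v)$. Each permutation is implemented exactly by one table lookup that writes the new label and one that erases the old label. With the lookup of [10], this costs

$$
O\Big(\frac{D\chi\lambda}{w}+\sqrt{D\chi\lambda}\Big). \tag{5}
$$

It remains to implement the reflections. For each block, choose an $\hat l\times\hat r$ isometry $V$ whose first $\operatorname{rank}\Pi$ columns span the range of $\Pi$, padded with zero rows. Suppose a unitary $\mathcal V$ maps the first $\hat r$ positions of every block to the columns of its $V$. Then the reflections are performed jointly by

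$$
\mathcal VZ\mathcal V^\dagger ,
$$

where $Z$ flips the sign of the first $\operatorname{rank}\Pi$ positions of every block. The operator $Z$ is a one-bit lookup, whose cost is covered by (5).

We obtain $\mathcal V$ from the QR tree for tall matrices [20]. If $V$ has $2^{j+1}$ rows with $j>a$, QR decompositions of its two halves give

$$
V=\begin{pmatrix}V^0&0\\0&V^1\end{pmatrix}\begin{pmatrix}R^0\\R^1\end{pmatrix}.
$$

Here $V^0$ and $V^1$ are $2^j\times2^a$ isometries, and the right factor is a $2^{a+1}\times2^a$ isometry. We complete the right factor to a unitary acting on bit $j$ and on the lowest $a$ bits $0,\dots,a-1$ of the position. We then continue recursively with $V^0$ and $V^1$. At $j=a$, we complete the remaining isometry itself.

All these unitaries with the same $(a,j)$ form one step. They are selected by the position bits above $j$. Because the blocks are sorted, their addresses form an initial segment of the class, of length at most $H_a/2^{j+1}$. After padding this length to a power of two $K$ with identities, the step is a controlled direct sum of $K$ unitaries of dimension $B=2^{a+1}$. By (4),

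$$
KB^2=O\big(2^{-(j-a)}P_{i,a}\big). \tag{6}
$$

Running the steps of every class in order of decreasing $j$ gives $\mathcal V$. Its inverse consists of steps of the same form.

We implement step $(a,j)$ by Theorem 1 with error $2^{-(j-a)-1}\epsilon^2/(4n)$. Different classes occupy orthogonal subspaces, so $\mathcal V$ and $\mathcal V^\dagger$ each have error at most $\epsilon^2/(4n)$. The whole preparation has error at most $\epsilon^2/2$ in the sense of Section II, and hence fidelity at least $1-\epsilon^2$.

Step $(a,j)$ has $p_\tau=O(p+j-a)$. By (6), the first two terms of (2) sum over $j$ to

$$
O\big(P_{i,a}\,p/w+\sqrt{P_{i,a}\,p}\big).
$$

The last term of (2) and the control flags cost $O(p+\lambda)$ for each of the $O(\lambda^2)$ steps of a site. Adding (5) and using $\lambda^3=O(\sqrt{D\chi\lambda})$, we arrive at the overall cost.

**Theorem 2.** *For $w\ge p+\lambda$, every MPS with the given block structure can be prepared with error $\epsilon$ using $O(w)$ ancilla qubits at cost*

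$$
O\Big(\frac{Pp+nD\chi\lambda}{w}+\sum_{i,a}\sqrt{P_{i,a}\,p}+n\sqrt{D\chi\lambda}+np\lambda^2\Big). \tag{7}
$$

There are at most $\lambda$ classes. Moreover, $P_{i,a}\le2^aD\chi$ and $2^a\le s$ for every nonempty class. Therefore

$$
\sum_a\sqrt{P_{i,a}}=O\Big(\min\big\{\sqrt{\lambda P_i},\ \sqrt{sD\chi}\big\}\Big). \tag{8}
$$

Table I compares the resulting cost with earlier methods. The leading term improves on [1] by a factor of order $\sqrt s$. It improves on the direct use of [14] by a factor of order $\sqrt{\chi/s}$, which for equal sectors is the square root of their number.

| Method | Cost with unrestricted qubits | Cost with $O(w)$ ancilla qubits |
|---|---|---|
| Dense Givens layers [3] | $\chi^{3/2}\sqrt b$ | $\chi^2b/w$ for $w\le\sqrt{\chi b}$ |
| Block-sparse Givens layers [1] | $s\sqrt{\chi b}$ | $s\chi b/w$ for $w\le\sqrt{\chi b}$ |
| Optimal dense synthesis [14] | $\chi\sqrt p$ | left open in [14] |
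| Theorem 2 | $\sqrt{s\chi p}$ | $s\chi p/w$ for $w\le\sqrt{s\chi p}$ |

*Table I. Asymptotic upper bounds per site for fixed $D$. The last row omits the relabelling cost (5) and the term $p\lambda^2$. The usual error bound for Givens layers requires $b\approx p+\log(\text{number of layers})$, whereas $p$ does not grow with the bond dimension.*

The result also applies to spin-adapted MPS. Sims-Goh, Hasselgren and Jnane [7] show that the reduced tensors form an abelian-symmetric MPS, and that one state-independent rotation per site converts it to the occupation basis. Theorem 2 can replace their loading step, with $P$ and $\chi$ now counting multiplets.

We turn to optimality. Call a block structure *admissible* if all sectors satisfy

$$
\chi_{i-1,q}\le\sum_\sigma\chi_{i,q+c(\sigma)},\qquad\chi_{i,q}\le\sum_\sigma\chi_{i-1,q-c(\sigma)} .
$$

This holds whenever the bond dimensions equal the Schmidt ranks of the state. Let $S$ be the total number of blocks, and let $n'=n\lceil\log D\rceil$ be the number of site qubits. For $0<\kappa\le1$, let $P^{(\kappa)}$ be the contribution to $P$ of the blocks with $l-k\ge\kappa k$. Note that $P^{(1/\chi)}=P$. The following bound is proved in Appendix B.

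**Theorem 3.** *There is an absolute constant $C$ with the following property. If every MPS with a given admissible block structure can be prepared with error $\epsilon$ at cost at most $T$ on $W$ qubits, then*

$$
(T+n')\min\{W,\,T+n'\}=\Omega\Big(P^{(\kappa)}\log\frac{\kappa}{Cn^2S\epsilon}\Big). \tag{9}
$$

To compare the two bounds, choose $\kappa$ with $P^{(\kappa)}\ge P/2$, and let $\epsilon\le(\kappa/(Cn^2S))^2$. The right side of (9) is then $\Omega(Pp)$. For every structure, this condition only asks $\epsilon$ to be inverse-polynomial in $n\chi$. For particle-number and spin-projection conservation, $S=O(n^3)$, so if $\kappa$ is constant it suffices that $\epsilon$ is inverse-polynomial in $n$.

Assume also that $Pp\ge nD\chi\lambda$, meaning that the labels take no more bits than the parameters. Consider qubit budgets in the range

$$
n'+p\lambda\le w\le\sqrt{Pp/(n\lambda)} . \tag{10}
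$$

By (8) and Cauchy–Schwarz, the second term of (7) is $O(\sqrt{n\lambda Pp})=O(Pp/w)$. The third term is at most $\sqrt{nPp}$, and the fourth is at most $n\lambda w\le Pp/w$. In (9), the additive $n'$ is negligible because $Pp/w\ge n\lambda n'$. Thus the least worst-case cost on $\Theta(w)$ qubits is

$$
\boxed{\ \Theta\Big(\frac{P\log(1/\epsilon)}{w}\Big).\ }
$$

The lower bound holds for all preparation circuits, including those that do not proceed site by site.

## IV. Conclusion and Outlook

We have shown that the Toffoli cost of preparing a block-sparse MPS is governed by its number of free parameters. The cost per site drops to order $\sqrt{s\chi}$, and under the conditions stated above the trade-off with the qubit count is optimal throughout the range (10). The underlying synthesis method also attains the optimal trade-off for dense unitaries.

Three limitations remain. First, with unrestricted qubits, the leading upper bound $O(\sqrt{n\lambda Pp})$ exceeds the lower bound $\Omega(\sqrt{Pp})$ by a factor $\sqrt{n\lambda}$. Closing this gap from above would require sharing lookup costs between sites. Second, our MPS lower bound gives nothing at constant error. Third, the proof in [14] pads the dimension to at least $2^{4095}$, so Theorem 2 does not lower the concrete estimates in [1, 7–9].

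The reduction (3) and the small-angle decomposition of Section II involve no large constants. It would be interesting to combine them with ordinary table lookups and test them on molecular benchmarks.

## Appendix A: Details on the Berry et al. block encodings

The *clean block* of a unitary $V$ on data and work qubits is $\langle0|V|0\rangle$, taken on the work register. We use the following part of the construction in [14]. It is summarized in Sec. 2.2 of that paper, leading to its Eq. (27), and proved in its Secs. 3–7.

**Fact** (Berry, Rawat, Simon and Low). *There is a constant $0<c_0\le1$ such that the following holds for every power of two $B\ge2$. Each $B\times B$ matrix $R$ with $\|R\|\le c_0$ has a "program", which defines a unitary $V$ on the data and a fixed work register. The clean block of $V$ is within $c_0/2$ of $R$. For any $g$ programs, the selection $\sum_j|j\rangle\langle j|\otimes V_j$ and its inverse can be implemented exactly with $O(B\sqrt g)$ T gates and qubits.*

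A control qubit can be added at the price of a smaller constant. Let $V_0$ be a program for $c_0I$, with clean block $C_0$, and put $\alpha=\langle0|C_0^\dagger|0\rangle$. Then $|\alpha|\ge c_0/2$.

Add a second copy of the data and work registers, and count it as workspace. If the control is on, apply $V_j$ to the first copy. If it is off, apply $V_0$ to the second copy. This takes one selection among $g+1$ programs, placed between controlled swaps. Finally, apply $V_0^\dagger$ to the second copy. The result is the identity when the control is off. When it is on, the clean block is $\alpha$ times that of $V_j$.

Set $\gamma_0=c_0^2/4$. The next lemma combines the residual expansion of [14, 21] with a random choice of its last term.

**Lemma 2.** *Let $B\le w$ and $m+\log K=O(w)$, and let $A_1,\dots,A_K$ be $B\times B$ matrices of norm at most $\gamma_0$. There is a random controlled unitary with clean block $\bigoplus_x\tilde A_x$ such that*

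$$
\mathbb E\tilde A_x=A_x,\qquad\|\tilde A_x-A_x\|\le2^{2-m}.
$$

*It and its inverse use $O(w)$ qubits and have cost $O(KB^2m/w+B\sqrt{Km}+m)$.*

*Proof.* We may round $m$ up to a power of two. Start from $R=2A_x/\alpha$, which has norm at most $c_0$. Repeatedly choose a program for $R$, and replace $R$ by twice the difference between $R$ and its clean block. The norm stays at most $c_0$, so

$$
A_x=\sum_{j\ge1}2^{-j}C_{x,j},
$$

where the $C_{x,j}$ are clean blocks of controlled programs.

Draw an integer $j_*\ge m$ with probability $2^{m-1-j_*}$, and set

$$
\tilde A_x=\sum_{j<m}2^{-j}C_{x,j}+2^{1-m}C_{x,j_*}.
$$

This has the stated mean and deviation. If finitely many coin flips are desired, capping $j_*$ makes the bias arbitrarily small without changing the cost.

To realize the sum, apply Hadamard gates to $m-1$ fresh qubits. Compute the position $j$ of the first one, setting $j=m$ if there is none. Apply the program belonging to $(x,j)$, and then undo the preparation. Apart from the selection, this costs $O(m)$.

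We split the $Km$ programs into groups of size $g$, the largest power of two with $g\le\min\{Km,(w/B)^2\}$. The groups are applied in turn, each controlled on the leading address bits. A single group containing all programs costs $O(B\sqrt{Km})$. Otherwise there are $O(KmB^2/w^2)$ groups, each of cost and width $O(w)$. ∎

If a circuit applies a unitary and then resets its work qubits, the clean block $C$ is a Kraus operator. If the unitary is random, the mean $\bar C=\mathbb EC$ is a Kraus operator of the averaged channel, because

$$
\mathbb E[C\rho C^\dagger]=\bar C\rho\bar C^\dagger+\mathbb E\big[(C-\bar C)\rho(C-\bar C)^\dagger\big].
$$

Errors of mean zero therefore enter only at second order, as in the mixing technique of Campbell and Hastings [22].

*Proof of Lemma 1.* (a) Fix an odd constant $\nu$ with $\gamma=\sin(\pi/(2\nu))\le\gamma_0$, and apply Lemma 2 to $A_x=\gamma U_x$. Oblivious amplitude amplification [23] alternates $\nu$ calls to this unitary and its inverse with reflections about the zero state of the workspace. The reflections have cost linear in the workspace size.

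The new clean block is a fixed polynomial in $\tilde A_x$ and $\tilde A_x^\dagger$. After a sign correction, it equals $U_x$ when $\tilde A_x=\gamma U_x$. The error is thus $O(2^{-m})$, and $m=O(p_\tau)$ suffices. For unrestricted $w$, this is the argument of [14] with a larger set of programs.

(b) If $\theta\le\tau$, apply the identity. Otherwise, fix a small constant $c\le\gamma_0^3$.

If $\theta^3>c\tau$, then $p_\tau=O(\log(2+\theta^2/\tau))$, so part (a) with $K=1$ gives the claim.

Suppose now that $\theta^3\le c\tau$, so that $\theta\le\gamma_0$. Let $h\ge0$ be the largest integer with $2^h\theta\le\gamma_0$. Then $h\le p_\tau$. Apply Lemma 2 to $i2^hY$. Multiply the clean block by $2^{-h}$, using Hadamard gates on $2h$ further work qubits. The result is

$$
F=iY+E,\qquad\mathbb EE=0,\qquad\|E\|=O(\theta2^{-m}).
$$

One more qubit combines this with the identity to give the clean block $M=(I+F)/2$. Following [14], we perform one round of amplitude amplification, using the same random sample in all three calls. Its clean block is

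$$
3M-4MM^\dagger M=(I+F)\Big(I-\tfrac12(F+F^\dagger)-\tfrac12F^\dagger F\Big).
$$

At $E=0$, this is $(I+iY)(I-Y^2/2)=e^{iY}+O(\theta^3)$. The terms linear in $E$ or $E^\dagger$ have mean zero, and all other terms involving $E$ are $O(\|E\|^2)$. The mean clean block is therefore

$$
e^{iY}+O(\theta^3+\theta^24^{-m}).
$$

For small enough $c$ and a suitable $m=O(\log(2+\theta^2/\tau))$, the error is at most $\tau$. The cost is $O(wm+h)=O(wm)$. Controlling the calls and the sign correction makes the clean block exactly the identity when the control is off. ∎

## Appendix B: Proof of the lower bound

We construct many distinguishable MPS with the given structure and compare their number with the number of circuit outputs. Counting arguments of this type were used for general states and unitaries in [10, 14, 21].

**Lemma 3.** *For every admissible block structure, there is an MPS $|\Phi_0\rangle$ whose bond register, just before $A_i$ is applied, has a diagonal reduced state $\rho_{i-1}$. Its entries in sector $q$ are at least $1/(S\chi_{i-1,q})$.*

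*Proof.* We build a layered graph whose vertices are the bond basis states. For each $i$, $q$ and $\sigma$, join sector $q$ of bond $i-1$ to sector $q+c(\sigma)$ of bond $i$ by a matching of maximum size. Label its edges $\sigma$.

By admissibility, the sizes of the matchings leaving a sector sum to at least its dimension. The same holds for the matchings entering a sector. We can choose the left and right endpoints independently, so we may cover every vertex on both sides. Every vertex then lies on a path from bond 0 to bond $n$.

For each vertex in a sector of dimension $k$ on bonds $0,\dots,n-1$, choose one path through it and give that path weight $1/(Sk)$. These weights sum to one. Let $\pi(u)$ and $\pi(e)$ be the total weights passing through a vertex $u$ and an edge $e$, and define

$$
A_i|u\rangle=\sum_{e=(u,\sigma,v)}\sqrt{\pi(e)/\pi(u)}\;|\sigma,v\rangle .
$$

Each pair $(\sigma,v)$ belongs to at most one edge, so $A_i$ is an isometry. Each pair $(u,\sigma)$ belongs to at most one edge, so by induction the reduced states are diagonal with entries $\pi(u)$. ∎

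**Lemma 4.** *There are at least $(\kappa/(Cn^2S\epsilon))^{P^{(\kappa)}}$ MPS with the given admissible structure whose pairwise trace distances exceed $2\epsilon$.*

*Proof.* Let $A_i$ be the isometries from Lemma 3. In each block, let $A_i^\perp$ be an isometry onto the orthogonal complement of the column space. Choose an $(l-k)\times k$ matrix $X_{i,q}$ of norm at most $\eta=\sqrt\epsilon/n$ for each block, and put $X_i=\bigoplus_qX_{i,q}$.

Let $\Psi(X)$ be the vector generated by the maps $A_i+A_i^\perp X_i$. These maps are injective and respect the sectors. After normalization and blockwise canonicalization, $\Psi(X)$ is therefore an MPS with the same structure. Contracting from site $n$ backwards gives

$$
\langle\Phi_0|\Psi(X)\rangle=1,\qquad\|\Psi(X)\|^2\le(1+\eta^2)^n\le2 .
$$

Expand $\Psi(X)=\Phi_0+\sum_i\Psi_i(X_i)+\Delta(X)$, where $\Psi_i$ is linear in $X_i$. The remainder satisfies

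$$
\|\Delta(X)\|\le(1+\eta)^n-1-n\eta\le(n\eta)^2=\epsilon .
$$

Terms $\Psi_i$ belonging to different sites are orthogonal, because $A_j^\dagger A_j^\perp=0$ at the later site $j$. By Lemma 3,

$$
\|\Psi_i(X_i)\|^2=\operatorname{tr}\big(X_i\rho_{i-1}X_i^\dagger\big)\ge\sum_q\frac{\|X_{i,q}\|_F^2}{S\chi_{i-1,q}},
$$

where $\|\cdot\|_F$ is the Frobenius norm.

Suppose $X$ and $X'$ differ in some block by at least $\delta=7\epsilon\sqrt{Sk}$ in Frobenius norm. Then $\|\Psi(X)-\Psi(X')\|\ge5\epsilon$. For vectors $\Psi=\Phi_0+u$ and $\Psi'=\Phi_0+u'$ with $u,u'\perp\Phi_0$, Cauchy–Schwarz gives

$$
\|\Psi\|^2\|\Psi'\|^2-|\langle\Psi|\Psi'\rangle|^2\ge\|u-u'\|^2 .
$$

The normalized states therefore have trace distance at least $5\epsilon/2$.

It remains to count $\delta$-separated matrices in a block with $l-k\ge\kappa k$. Write $d=k(l-k)$. Take independent complex Gaussian entries of variance $v=\eta^2/(C_1\max\{k,l-k\})$. For a suitable absolute constant $C_1$, the matrix has norm at most $\eta$ with probability at least $1/2$ [18].

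The Gaussian density is at most $(\pi v)^{-d}$. Any Frobenius ball of radius $\delta$ thus has probability at most

$$
\frac{(\delta^2/v)^d}{d!}\le\Big(\frac{e\delta^2}{vd}\Big)^d\le\Big(\frac{49eC_1n^2S\epsilon}{\kappa}\Big)^d .
$$

The balls around a maximal $\delta$-separated set cover all matrices of norm at most $\eta$. With $C=98eC_1$, such a set has at least $(\kappa/(Cn^2S\epsilon))^d$ elements. Take the product of these sets over the blocks counted in $P^{(\kappa)}$, and set $X_{i,q}=0$ in the other blocks. ∎

*Proof of Theorem 3.* A circuit that prepares $|\Phi\rangle$ has a branch whose output $\rho$ satisfies $\langle\Phi|\rho|\Phi\rangle\ge1-\epsilon^2$. For two states from Lemma 4,

$$
\langle\Phi|\rho|\Phi\rangle+\langle\Phi'|\rho|\Phi'\rangle\le1+|\langle\Phi|\Phi'\rangle|<2-2\epsilon^2 .
$$

So one branch output serves at most one of these states.

A branch applies Clifford gates, Pauli projectors and $t\le7T$ T gates to $|0^W\rangle$. We reduce the number of projectors as in Pauli-based computation [24]. Going through the branch in order, keep track of a group of Pauli stabilizers of the current state, initially of rank $W$. A T gate lowers this rank by at most one. For a projector $(I+Q)/2$, there are three cases.

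* If $\pm Q$ lies in the group, the projector acts trivially.
* If $Q$ anticommutes with a stabilizer $g$, the projector acts on the state as a multiple of the Clifford gate $(I+Qg)/\sqrt2$.
* Otherwise, we keep the projector and add $Q$ to the group, which raises the rank by one.

The rank never exceeds $W$, so at most $t$ projectors are kept. Moving all Clifford gates to the end leaves at most $2t$ Pauli rotations and projectors, followed by a Clifford operation $\mathcal C$.

The reduced state of the site qubits is determined by these rotations and projectors, together with the $2n'$ operators $\mathcal C^\dagger X_u\mathcal C$ and $\mathcal C^\dagger Z_u\mathcal C$ for the site qubits $u$. This is a list of at most $\mu=14T+2n'$ signed Pauli operators.

If $W>\mu$, conjugate the list by a CNOT circuit that moves all their $X$-parts onto the first $\mu$ qubits. This fixes $|0^W\rangle$. The other qubits then stay in $|0\rangle$ and can be deleted. There are therefore at most $2^{O(\mu\min\{W,\mu\})}$ branch outputs. Comparing with Lemma 4 gives (9). ∎
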